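\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\begin{document}
\title{Bounded geometry of manifolds with boundary\\ via the frame bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schick's theorem that, on a Riemannian manifold
with boundary, bounds for the covariant derivatives of the curvature and of
the second fundamental form are equivalent to bounds for the derivatives of
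the metric in normal coordinates.

One linear differential equation on the frame bundle handles both Gaussian
charts and collar charts. The only analytic tool is Gronwall's inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Analysis on a non-compact Riemannian manifold requires charts in which the
metric is uniformly controlled. What one can check in examples is usually a
bound for the curvature and its covariant derivatives. The basic theorem
about bounded geometry says that these two conditions agree.

Without boundary, this was proved by Eichhorn \cite{Eichhorn} with Jacobi
fields. Roe \cite{Roe} indicated another proof, based on the equations of
Atiyah, Bott and Patodi \cite{ABP} for a synchronous frame. For manifolds
with boundary the theorem is due to Schick \cite[Theorem 2.5]{Schick}.
Gro\ss e and Schneider \cite{GS} treat Fermi coordinates along submanifolds,
and \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{AKL} carry Schick's
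argument over to Riemannian foliations.

That argument has four parts. Warner's extension of the Rauch comparison
theorem and the Gauss lemma bound the metric itself. An induction on radial
differential equations bounds its derivatives in Gaussian charts. A tensor
calculation bounds the covariant derivatives of the curvature of the
boundary. A second induction, on different equations and on their initial
values, deals with the collar.

We replace the first, second and fourth part by a single estimate, Lemma
\ref{flow}, and the third by the chain rule. This rests on two observations.
First, on the frame bundle the curvature is a function, and the structure
equations of the boundary are obtained from those of the manifold by
pull-back. Second, both kinds of charts are built from flows whose velocity
is a linear function of the coordinates. We run these flows for unit time
and regard all coordinates, including the distance to the boundary, as
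parameters. Normal derivatives then need no separate treatment. The same
estimate shows that the metric is close to the Euclidean one, so that no
comparison theorem is needed.

The ingredients are classical, and our frames are the synchronous frames of
\cite{ABP,Schick}. For a Gaussian chart, the differential equation in Lemma
\ref{flow} is Cartan's form of the structure equations in polar coordinates
\cite[Chapter I, \S8]{Helgason}, a first order version of the Jacobi
equation. Direct estimates of Jacobi fields by a differential inequality
also occur in \cite{AKL}. The idea of estimating exponential coordinates by
the structure functions of a family of vector fields, differentiated along
these fields, comes from sub-Riemannian analysis; see Nagel, Stein and
Wainger \cite{NSW} and, for the method of differential equations, Tao and
Wright \cite[Section 4]{TW} and Stovall and Street \cite{SS}. Lemma
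\ref{flow} is an elementary estimate of this type in which the starting
point may vary. Our contribution is its application to the frame bundles of
the manifold and of its boundary. No estimate from these papers is used.

\section{Curvature bounds and bounds in normal coordinates}
\label{sec:main}

\begin{definition}\label{notation}
Let $(M^m,g)$ be a smooth Riemannian manifold whose boundary $\partial M$
may be empty. We write $\nabla$ and $\bar\nabla$ for the Levi-Civita
connections of $M$ and $\partial M$, and $\nu$ for the inward unit normal.
The curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and the second
fundamental form $l$ is given by
\begin{equation}\label{sff}
 \nabla_XY=\bar\nabla_XY+l(X,Y)\nu
 \qquad\text{for $X,Y$ tangent to $\partial M$}.
\end{equation}
A \emph{frame} at $p\in M$ is a linear isometry $s\colon\reals^m\to T_pM$.
The standard basis of $\reals^m$ is $e_1,\dots,e_m$.
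\end{definition}

\begin{definition}\label{charts}
A frame $s$ at an interior point $p$ determines the \emph{Gaussian chart} of
radius $r_3$,
\[
 \kappa(x)=\exp^M_p(sx),\qquad x\in B(0,r_3)\subset\reals^m .
\]
A frame $\bar s$ of $\partial M$ at $p\in\partial M$ determines the
\emph{normal collar chart} of width $(r_1,r_2)$,
\[
 \kappa(y,x_m)=\exp^M_{\bar\kappa(y)}(x_m\nu),\qquad
 \bar\kappa(y)=\exp^{\partial M}_p(\bar sy),
\]
where $y\in B(0,r_1)\subset\reals^{m-1}$ and $0\le x_m<r_2$. We use these
names whenever $\kappa$ is defined and is a diffeomorphism onto an open
subset of $M$. Both kinds are called \emph{normal charts}. In such a chart,
$(g_{ij})$ is the matrix of $\kappa^*g$ and $(g^{ij})$ is its inverse.
\end{definition}

\begin{definition}\label{bounded}
Following \cite{Schick}, consider these conditions on $M$.
\begin{itemize}
\item[(N)] For some $r_C>0$ the map $(p,t)\mapsto\exp_p(t\nu)$ takes
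 $\partial M\times[0,r_C)$ diffeomorphically onto its image. Let $N(r)$ be
 the image of $\partial M\times[0,r]$.
\item[(IC)] $\partial M$ has injectivity radius $r_{inj}(\partial M)>0$.
\item[(I)] For some $r_i>0$, all $r\le r_i$ and all $p\in M-N(r)$, there is
 a Gaussian chart of radius $r$ centered at $p$.
\item[(B)] For each $k\ge0$ some constant $C_k$ bounds $\abs{\nabla^iR}$ and
 $\abs{\bar\nabla^il}$ for $0\le i\le k$.
\item[(B1)] There are positive numbers $R_1\le r_{inj}(\partial M)$,
 $R_2\le r_C$, $R_3\le r_i$ and $D_0,D_1,\dots$ such that
 $\abs{D^\alpha g_{ij}}\le D_k$ and $\abs{D^\alpha g^{ij}}\le D_k$ for
 $\abs\alpha\le k$, in all normal collar charts with $r_1\le R_1$,
 $r_2\le R_2$ and in all Gaussian charts with $r_3\le R_3$.
\end{itemize}
Suppose that (N), (IC) and (I) hold. Then $M$ has \emph{bounded geometry in
the coordinate-free sense} if it satisfies (B), and \emph{in the
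coordinate-wise sense} if it satisfies (B1).
\end{definition}

\begin{theorem}[Schick]\label{main}
Given $m$, $k\ge0$ and $C>0$, there are $R_1,R_2,R_3>0$ and $D>0$ such that
the following holds for every Riemannian manifold $M^m$ with boundary. In
\textup{(a1)} and \textup{(a2)}, let $\kappa$ be a Gaussian chart with
$r_3\le R_3$. In \textup{(b1)} and \textup{(b2)}, let $\kappa$ be a normal
collar chart with $r_1\le R_1$ and $r_2\le R_2$.
\begin{itemize}
\item[\textup{(a1)}] If $\abs{\nabla^iR}\le C$ on the image of $\kappa$ for
 $0\le i\le k$, then
 \[
  \abs{D^\alpha g_{ij}},\ \abs{D^\alpha g^{ij}}\le D
  \qquad\text{for }\abs\alpha\le k.
 \]
\item[\textup{(a2)}] If $\abs{D^\alpha g_{ij}},\abs{D^\alpha g^{ij}}\le C$
 for $\abs\alpha\le k+2$, then $\abs{\nabla^iR}\le D$ on the image of
 $\kappa$ for $0\le i\le k$.
\item[\textup{(b1)}] If $\abs{\nabla^iR},\abs{\bar\nabla^il}\le C$ on the
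 image of $\kappa$ for $0\le i\le k$, then
 \[
  \abs{D^\alpha g_{ij}},\ \abs{D^\alpha g^{ij}}\le D
  \qquad\text{for }\abs\alpha\le k.
 \]
\item[\textup{(b2)}] If $\abs{D^\alpha g_{ij}},\abs{D^\alpha g^{ij}}\le C$
 for $\abs\alpha\le k+2$, then $\abs{\nabla^iR},\abs{\bar\nabla^il}\le D$ on
 the image of $\kappa$ for $0\le i\le k$.
\item[\textup{(c)}] The two notions of bounded geometry coincide. The
 constants in \textup{(B1)} can be chosen to depend only on $m$, $r_i$,
 $r_C$, $r_{inj}(\partial M)$ and the constants in \textup{(B)}.
\end{itemize}
More precisely, if $C_0$ bounds $\abs R$ and, in \textup{(b1)}, also
$\abs l$ on the image of $\kappa$, then \textup{(a1)} and \textup{(b1)} hold
with $R_1=R_2=R_3=\rho$, where $\rho>0$ depends only on $m$ and $C_0$.
\end{theorem}

As in \cite{Schick}, statements (a2) and (b2) are read off from the
coordinate formulas, for charts of any size. The components of $\nabla^iR$
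are universal polynomials in the inverse metric and the derivatives of the
metric of order at most $i+2$. In a collar chart, $\partial_m=\nu$ along
$x_m=0$. There the metric of $\partial M$ and its inverse are therefore the
upper left blocks of $(g_{ij})$ and $(g^{ij})$, and
$l(\partial_i,\partial_j)$ is the Christoffel symbol $\Gamma^m_{ij}$. Hence
the components of $\bar\nabla^il$ are polynomials of the same kind, and so
are $\abs{\nabla^iR}^2$ and $\abs{\bar\nabla^il}^2$.

Statement (c) follows from the others. If (B) holds, then (a1) and (b1) give
(B1) with
\[
 R_1=\min\{\rho,r_{inj}(\partial M)\},\qquad R_2=\min\{\rho,r_C\},\qquad
 R_3=\min\{\rho,r_i\},
\]
because $\rho$ is the same for all $k$. Conversely, each point of $M$ is the
center of arbitrarily small normal charts, so (B1) implies (B) by (a2) and
(b2).

We prove (a1) and (b1) in four steps. Step 1 contains the estimate, Step 2
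sets up the frame bundle, and Steps 3 and 4 apply the estimate to the two
kinds of charts.

\step{Step 1: Flows on a parallelized manifold.}

A \emph{parallelization} of a manifold $P$, possibly with boundary, is a
$1$-form $\eta$ with values in a Euclidean space $V$ which is an isomorphism
on each tangent space. For $v\in V$ let $X_v$ be the vector field with
$\eta(X_v)=v$. The \emph{structure function} $c$ assigns to each $p\in P$
the bilinear map
\[
 c_p\colon V\times V\to V,\qquad c_p(v,w)=d\eta(X_v,X_w)(p).
\]
For a vector-valued function $f$ on $P$, and for a map $F\colon Q\to P$ of
parallelized manifolds, define derivatives $f'$ and $F'$ by
\[
 f'v=X_vf,\qquad F^*\eta_P=F'\,\eta_Q .
\]
Both are functions with values in a fixed space of linear maps, so they can
be differentiated again. Using operator norms, put
$\norm f_j=\max_{0\le i\le j}\sup\abs{f^{(i)}}$. Domains in $\reals^n$ are
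parallelized by $dx$, and there $\norm{\cdot}_j$ is the usual $C^j$-norm.

The Leibniz rule gives $\norm{fh}_j\le2^j\norm f_j\norm h_j$. The chain rule
reads $(f\circ F)'=(f'\circ F)F'$, so that
$\norm{(f\circ F)'}_{j-1}\le2^{j-1}\norm{f'\circ F}_{j-1}\norm{F'}_{j-1}$.
By induction on $j$,
\begin{equation}\label{chain}
 \norm{f\circ F}_j\ \text{ is bounded in terms of $j$, $\norm f_j$ and,
 if $j\ge1$, $\norm{F'}_{j-1}$.}
\end{equation}

\begin{lemma}\label{flow}
Let $U$ be open in $\reals^n$ or in a closed half-space, with $\abs x\le1$
on $U$. Let $\lambda\colon\reals^n\to V$ be linear with $\abs\lambda\le1$,
and let $F_t\colon U\to P$, $0\le t\le1$, be a smooth family of maps with
\[
 \eta(\partial_tF_t(x))=\lambda x .
\]
Then $\norm{F_1'}_k$ is bounded in terms of $k$, $\norm c_k$ and
$\norm{F_0'}_k$. Moreover,
\begin{equation}\label{near}
 \abs{F_1'(x)-F_0'(x)-\lambda}\le K\abs x,
\end{equation}
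where $K$ is bounded in terms of $\norm c_0$ and $\norm{F_0'}_0$.
\end{lemma}

\begin{proof}
Let $\beta$ be the pull-back of $\eta$ under $(t,x)\mapsto F_t(x)$. Then
$\beta(\partial_t)=\lambda x$ and $\beta(\partial_i)=F_t'e_i$. Since $d$
commutes with pull-back,
\[
 \partial_tF_t'e_i-\lambda e_i=d\beta(\partial_t,\partial_i)
 =c_{F_t(x)}(\lambda x,F_t'e_i).
\]
In other words,
\begin{equation}\label{ode}
 \partial_tF_t'=\lambda+B_tF_t',\qquad\text{where }
 B_t(x)=c_{F_t(x)}(\lambda x,\,\cdot\,).
\end{equation}

We bound $\norm{F_t'}_j$, uniformly in $t$, by induction on $j=0,\dots,k$.
By \eqref{chain} and the Leibniz rule we have a bound $\norm{B_t}_j\le b$.
This uses only $\norm c_j$ and, if $j\ge1$, the bound for
$\norm{F_t'}_{j-1}$ already obtained. Fix $x$ and put
$u(t)=\max_{i\le j}\abs{(F_t')^{(i)}(x)}$. Differentiating \eqref{ode} up to
$j$ times in $x$ and integrating in $t$, we get
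\[
 u(t)\le\norm{F_0'}_j+1+2^jb\int_0^tu(\tau)\,d\tau .
\]
Gronwall's inequality gives $u(t)\le(\norm{F_0'}_j+1)\exp(2^jb)$, which
completes the induction.

Finally, $\abs{B_t(x)}\le\norm c_0\abs x$. Integrating \eqref{ode} and using
the case $j=0$ gives \eqref{near}.
\end{proof}

\step{Step 2: The frame bundle.}

Let $\kappa\colon U\to M$ be a normal chart with $\abs x\le1$ on $U$ which
satisfies the curvature hypothesis of (a1) or (b1). We replace $M$ by the
open set $\kappa(U)$, which contains all geodesics used to define $\kappa$.
Call a quantity \emph{controlled} if it is bounded in terms of $m$, $k$ and
$C$. We write $O(\abs x)$ for a term of norm at most $K\abs x$, where $K$
depends only on $m$ and $C_0$. Each estimate below can also be applied with
$k=0$ and $C=C_0$. This is how the constant in \eqref{near} will be bounded.

Let $P$ be the bundle of frames of $M$. For a curve $s(t)$ in $P$ over a
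curve $\gamma(t)$ in $M$, the canonical form $\theta$ and the connection
form $\omega$ are defined by
\begin{equation}\label{forms}
 \dot\gamma=s\,\theta(\dot s),\qquad \frac{\nabla s}{dt}=s\,\omega(\dot s).
\end{equation}
We use two standard facts \cite[Chapter III, \S\S2 and 5]{KN}. The form
$\eta=(\theta,\omega)$ is a parallelization of $P$ with values in
$V=\reals^m\oplus\so(m)$. Its structure function is given by Cartan's
structure equations:
\begin{equation}\label{cartan}
 c_s\bigl((v,Y),(w,Z)\bigr)=\bigl(Zv-Yw,\ s^{-1}R(sv,sw)s-[Y,Z]\bigr).
\end{equation}

A $(0,q)$-tensor $T$ on $M$ defines a function $\hat T$ on $P$, namely
$\hat T_s(v_1,\dots,v_q)=T(sv_1,\dots,sv_q)$.

\begin{lemma}\label{tensor}
The norm $\norm{\hat T}_k$ is bounded in terms of $m$, $q$, $k$ and
$\max_{i\le k}\sup\abs{\nabla^iT}$. In particular, $\norm c_k$ is
controlled.
\end{lemma}

\begin{proof}
By \eqref{forms} and the product rule,
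\[
 (X_{(v,Y)}\hat T)(v_1,\dots,v_q)=\widehat{\nabla T}(v,v_1,\dots,v_q)
 +\sum_{r=1}^q\hat T(v_1,\dots,Yv_r,\dots,v_q).
\]
Thus $\hat T'$ is a linear expression in $\hat T$ and $\widehat{\nabla T}$
with constant coefficients. By iteration, $\hat T^{(i)}$ is such an
expression in $\hat T,\dots,\widehat{\nabla^iT}$. Since frames are
isometries, the first claim follows. The second follows from \eqref{cartan},
with $R$ regarded as a $(0,4)$-tensor.
\end{proof}

Let $F\colon U\to P$ be a lift of $\kappa$, and let $a$ be the
$\reals^m$-component of $F'$. By \eqref{forms}, $a(x)=F(x)^{-1}d\kappa_x$,
and therefore $(g_{ij})=a^{\mathsf T}a$. It suffices to find a lift for
which
\begin{equation}\label{goal}
 \norm{F'}_k\ \text{ is controlled}\qquad\text{and}\qquad a(x)=I+O(\abs x).
\end{equation}
Indeed, the first condition controls $\norm{g_{ij}}_k$. Let $K\ge1$ be a
constant for the second, and put $\rho=1/(4K)$. If $r_3\le\rho$, or
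$r_1,r_2\le\rho$, then $\abs x\le2\rho\le1$ and $\abs{a-I}\le1/2$ on $U$.
Hence $\det(g_{ij})\ge4^{-m}$, and Cramer's rule controls
$\norm{g^{ij}}_k$.

\step{Step 3: Proof of Theorem \ref{main}(a1).}

Let $\kappa(x)=\exp_p(sx)$. Let $F_t(x)$ be the parallel frame along the
geodesic $t\mapsto\kappa(tx)$ with $F_0(x)=s$. In this frame the velocity of
the geodesic has the constant components $x$, so
\[
 \eta(\partial_tF_t(x))=(x,0)=:\lambda x .
\]
Since $F_0'=0$, Lemma \ref{flow} gives \eqref{goal} for $F=F_1$. This proves
(a1). Note that the curvature entered only through $\norm c_k$ and
$\norm c_0$.

\step{Step 4: Proof of Theorem \ref{main}(b1).}

Let $\bar P$ be the frame bundle of $\partial M$, with parallelization
$\bar\eta$ and structure function $\bar c$. Appending $\nu$ as the last
vector of a frame defines a map $\iota\colon\bar P\to P$. Regard $\hat l$ as
a function on $\bar P$ with values in symmetric matrices. By \eqref{sff},
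\eqref{forms} and the skew-symmetry of $\omega$,
\begin{equation}\label{iota}
 \iota'(v,Y)=\left(\begin{pmatrix}v\\0\end{pmatrix},\
 \begin{pmatrix}Y&-\hat lv\\(\hat lv)^{\mathsf T}&0\end{pmatrix}\right),
 \qquad v\in\reals^{m-1},\ Y\in\so(m-1).
\end{equation}
Lemma \ref{tensor}, applied to the tensor $l$ on $\partial M$, shows that
$\norm{\iota'}_k$ is controlled.

Formula \eqref{iota} also shows that $\bar\eta=\pi\,\iota^*\eta$, where the
constant linear map $\pi$ deletes the last entry of the vector and the last
row and column of the matrix. Applying $d$, we obtain
\[
 \bar c(\xi,\zeta)=\pi\,(c\circ\iota)(\iota'\xi,\iota'\zeta).
\]
So $\norm{\bar c}_k$ is controlled, by \eqref{chain} and the Leibniz rule.
Step 3 therefore applies to the Gaussian chart $\bar\kappa$ of $\partial M$.
It yields a lift $\bar F\colon B(0,r_1)\to\bar P$ such that
$\norm{\bar F'}_k$ is controlled and the $\reals^{m-1}$-component of
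$\bar F'$ is $\bar a(y)=I+O(\abs y)$.

For $x=(y,x_m)\in U$, let $F_t(x)$ be the parallel frame along the geodesic
$t\mapsto\kappa(y,tx_m)$ with $F_0(x)=\iota(\bar F(y))$. The velocity of
this geodesic is $x_m$ times the last vector of the frame, so
\[
 \eta(\partial_tF_t(x))=(x_me_m,0)=:\lambda x .
\]
The map $F_0$ does not depend on $x_m$, and its derivative in $y$ is
$(\iota'\circ\bar F)\bar F'$. Hence $\norm{F_0'}_k$ is controlled, again by
\eqref{chain} and the Leibniz rule. Now Lemma \ref{flow} controls
$\norm{F'}_k$ for the lift $F=F_1$ of $\kappa$. By \eqref{iota}, the
$\reals^m$-component of \eqref{near} reads
\[
 a(x)=\begin{pmatrix}\bar a(y)&0\\0&0\end{pmatrix}
 +\begin{pmatrix}0&0\\0&1\end{pmatrix}+O(\abs x)=I+O(\abs x).
\]
This establishes \eqref{goal}, and with it (b1) and Theorem \ref{main}.
\qed

\end{document}
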